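\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MD}{\mathbf{M}_{\mathrm{Dol}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Real lines of extensions]{Real lines of extensions and connected components of real moduli spaces of Higgs bundles}
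\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sigma)$ be a Klein surface of genus $g\geq 1$ and let $r$ and $d$ be coprime. Schaffhauser and Scognamiglio proved that the connected components of the real locus of the Dolbeault moduli space $\MD(r,d)$ are distinguished by the determinant. We give a short proof of their theorem, including the underlying statement on vector bundles. It uses no systems of Hodge bundles, no gauge theory and no estimate on the codimension of an unstable locus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Real structures and determinants}

Let $X$ be a compact connected Riemann surface of genus $g\geq 1$, with canonical bundle $K$, and let $\sigma$ be an anti-holomorphic involution of $X$. Throughout, $r\geq 1$ and $d$ are \emph{coprime} integers. We write $\M=\MD(r,d)$ for the moduli space of stable Higgs bundles $(E,\phi:E\to E\otimes K)$ of rank $r$ and degree $d$. The equation $\phi=0$ defines in it the moduli space $\N=\N(r,d)$ of stable vector bundles. Both spaces carry the real structure
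\[
(E,\phi)\longmapsto\big(\sigma^*\ov{E},\sigma^*\ov{\phi}\big),
\]
and so does $\Pic_d(X)=\N(1,d)$. The fixed-point set of a real structure on a space $Y$ is denoted by $\R Y$. Taking the connected component of $\det E$ defines a locally constant map
\[
c:\R\M\longrightarrow\pi_0\big(\R\Pic_d(X)\big).
\]
The main theorem of Schaffhauser and Scognamiglio \cite[Theorem~1.2]{SS1} says that the fibres of $c$ are connected (possibly empty). We prove it in the following form, which also identifies the empty fibres (see Section~\ref{components} for the proof).

\begin{theorem}\label{main}
Assume that $\gcd(r,d)=1$.
\begin{enumerate}
\item If $r$ is even and $\R X=\emptyset$, then $\R\MD(r,d)$ is empty.
\item In all other cases, every fibre of $c$ is non-empty and connected, so $c$ induces a bijection $\pi_0(\R\MD(r,d))\simeq\pi_0(\R\Pic_d(X))$.
\end{enumerate}
\end{theorem}

The number of components and their modular interpretation, also obtained in \cite{SS1}, follow at once (Corollary~\ref{count}).

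\subsection{Earlier proofs}

The known proofs first reduce the problem to vector bundles. In \cite{SS1}, this is done by adapting Simpson's method \cite[\S 11]{Si} to the real setting. One describes the real fixed points of the $\C^*$-action as real or quaternionic systems of Hodge bundles, constructs a real orbit ending at each fixed point with $\phi\neq0$, and argues by descent on the weights of a linearization. Biswas, Garc\'ia-Prada and Hurtubise \cite[\S 5]{BGH} had given another reduction, for principal Higgs bundles, and theirs is the closest to ours. They pass to the real part of the cotangent bundle of the moduli space of bundles, using Faltings' theorem \cite[Theorem~II.6(iii)]{Fa} that its complement has codimension at least two.

Both reductions then rely on the determination of $\pi_0(\R\N)$ by gauge theory \cite{BHH,Sch}. That argument uses a second codimension estimate, for the Harder--Narasimhan strata in an infinite-dimensional space of invariant connections. It is presented in \cite[\S 3]{SS2}, where the non-coprime case, which we do not consider, is also settled. For $g\geq2$, one could instead appeal to the rationality theorem of King and Schofield \cite{KS} and its real versions \cite{Ho,MS}.

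\subsection{Density and lines of extensions}

The codimension estimates serve to move paths off the locus where the vector bundle is unstable. Our observation is that this is unnecessary in both places.

For Higgs bundles, the sets $c^{-1}(s)$ are already open and closed, so it is enough to find a dense connected subset in each of them. Real Higgs bundles with $E$ stable are dense in $\R\M$ as soon as the \emph{complex} manifold $\M$ is connected (Proposition~\ref{density}). That fact is classical, but Simpson's proof of it is the very argument we wish to avoid, so we deduce it in a few lines from the exactness of the symplectic form (Lemma~\ref{complex}).

For vector bundles, two real points of $\N$ with the same determinant come from two real vectors in one space of extensions, and we join these vectors by a segment. The segment may pass through finitely many unstable bundles. Since $\N$ is projective, it defines a continuous path in $\R\N$ all the same (Proposition~\ref{lines}).

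The individual tools are not new. The isotropy of projective submanifolds for an exact holomorphic symplectic form is a well-known remark, and components of Higgs moduli spaces are compared with those of a general Hitchin fibre in \cite{DP}. The extensions we use go back to Serre and Atiyah \cite{At}. Majumder and Sebastian \cite{MS} use them over $\R$ to produce real points, and they remove quaternionic determinants by the same twist as we do. Lines in spaces of extensions appear in work on the $\mathbb{A}^1$-connectedness of stacks of bundles \cite{HY,CH}.

\section{Real points of moduli spaces}

\subsection{The complex moduli spaces}

Since $\gcd(r,d)=1$, semistability and stability agree. We use the following foundational facts, none of which involves $\sigma$. Varieties are not assumed to be connected. Put $m=r^2(g-1)+1$.

\begin{enumerate}
\item[(F1)] The coarse moduli space $\N$ is projective and non-empty, the coarse moduli space $\M$ is quasi-projective, and stability is a Zariski-open condition in families \cite{At,LP,Ni}.
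\end{enumerate}
The remaining three facts are stated, and needed, only for $g\geq2$.
\begin{enumerate}
\item[(F2)] The variety $\M$ is smooth of pure dimension $2m$ and carries a holomorphic $1$-form $\theta$ such that $d\theta$ is symplectic \cite[\S\S 3--4]{BR}. This is a local statement of deformation theory: at $(E,\phi)$, the form $\theta$ pairs $\phi$ with the image of a tangent vector in $H^1(X,\End E)$.
\item[(F3)] The Hitchin map $h:\M\to B=\bigoplus_{i=1}^rH^0(X,K^i)$, given by the characteristic polynomial of $\phi$, is proper \cite[Theorem~6.1]{Ni}. By Riemann--Roch, $\dim B=m$.
\item[(F4)] Suppose that the spectral curve $S_b$, cut out in the total space of $K$ by the polynomial $b\in B$, is smooth and connected. Then taking direct images identifies $\Pic_e(S_b)$ with $h^{-1}(b)$, where $e=d+r(r-1)(g-1)$ \cite[Proposition~3.6]{BNR}. In particular, $h^{-1}(b)$ is connected.
\end{enumerate}
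As $\N\neq\emptyset$ and the group $\Pic_0(X)$ is divisible, every line bundle of degree $d$ is the determinant of some $E\in\N$.

\subsection{Real and quaternionic structures}

The material of this subsection is standard \cite{BHH,Sch}, and we include the arguments for completeness. A point $(E,\phi)\in\M$ lies in $\R\M$ exactly when $\sigma$ lifts to an anti-holomorphic, fibrewise antilinear bijection $\tau:E\to E$ compatible with $\phi$. By stability, $\tau$ is unique up to a scalar and $\tau^2$ is a scalar. The latter is real because it commutes with $\tau$. Since $(z\tau)^2=|z|^2\tau^2$, we may assume that $\tau^2=\eps$ for a well-defined sign $\eps=\eps(E,\phi)$. We call $(E,\phi)$ \emph{real} if $\eps=1$ and \emph{quaternionic} if $\eps=-1$. Signs multiply under tensor product with a line bundle. Vector bundles equipped with a lift satisfying $\tau^2=1$ are the same as vector bundles on the real algebraic curve $X_\R$ defined by $\sigma$.

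\begin{lem}\label{signs}
Let $(E,\phi)\in\R\M$ and $L\in\R\Pic_d(X)$.
\begin{enumerate}
\item We have $\eps(E,\phi)=\eps(\det E)$. If $r$ is even, both signs are $1$.
\item If $\R X\neq\emptyset$, then $L$ is real. If $\R X=\emptyset$ and $L$ is real, then $d$ is even.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that a complex vector space with an antilinear map of square $-1$ has even dimension.

(1) We have $\eps(\det E)=\eps(E,\phi)^r$, which settles the case of odd $r$. If $r$ is even, then $d$ is odd, and so is $h^0(E)-h^1(E)=d+r(1-g)$. As $\tau$ acts antilinearly on $H^0(X,E)$ and $H^1(X,E)$, this excludes $\tau^2=-1$.

(2) For the first claim, let $\tau$ act on the fibre of $L$ at a real point. For the second, the divisor of a non-zero $\tau$-invariant meromorphic section is an integral combination of divisors $x+\sigma(x)$.
\end{proof}

\section{Density and real lines of extensions}

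We shall repeatedly use that a holomorphic function on a ball centred at $0\in\C^k$ is zero if it vanishes at all real points of the ball. In particular, if $V$ is a complex vector space with a real structure, then $\R V$ is Zariski-dense in $V$.

\subsection{Higgs bundles with stable underlying bundle}

Let $\U\subset\M$ be the set of pairs $(E,\phi)$ such that the vector bundle $E$ is stable. It is $\sigma$-invariant and, by (F1), Zariski-open and non-empty.

\begin{lem}\label{complex}
If $g\geq2$, the complex manifold $\M$ is connected.
\end{lem}

\begin{proof}
Let $Y$ be a connected component of $\M$. By (F3) and generic smoothness, $h(Y)$ is a closed subvariety of $B$, and a general fibre $Z$ of $Y\to h(Y)$ is smooth and projective of dimension $2m-\dim h(Y)$. Holomorphic forms on a smooth projective variety are closed, so $d\theta$ restricts to zero on $Z$. Thus $Z$ is isotropic and $\dim Z\leq m$. It follows that $\dim h(Y)\geq m$, that is, $h(Y)=B$.

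Every component of $\M$ therefore meets every fibre of $h$, and it suffices to find one connected fibre. Since $K^r$ is base-point free, it has a section $a$ with simple zeros. The spectral curve $y^r=a$ is then smooth. It is connected, because each of its components maps onto $X$ and only one point lies above a zero of $a$. We conclude by (F4).
\end{proof}

\begin{prop}\label{density}
The subset $\R\U$ is dense in $\R\M$.
\end{prop}

\begin{proof}
If $g=1$, then $K$ is trivial, so a Higgs field is an endomorphism of $E$ and preserves its maximal destabilizing subbundle. Hence $\U=\M$.

Let $g\geq2$ and $p\in\R\M$. Choose holomorphic coordinates centred at $p$ in which the real structure is complex conjugation. By Lemma~\ref{complex}, $\M\setminus\U$ is a proper analytic subset of a connected manifold. On any small ball around $p$, it is therefore contained in the zero set of a non-zero holomorphic function. That function cannot vanish at all real points of the ball, so the ball meets $\R\U$.
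\end{proof}

\subsection{Vector bundles with fixed determinant}

For $L\in\R\Pic_d(X)$, let $\R\N_L$ be the fibre of $\det:\R\N\to\R\Pic_d(X)$ above $L$. It is closed in $\N$.

\begin{prop}\label{lines}
Assume that $r$ is odd or that $\R X\neq\emptyset$. Then $\R\N_L$ is non-empty and path-connected for every $L\in\R\Pic_d(X)$.
\end{prop}

\begin{proof}
We may suppose that $r\geq2$.

\smallskip

\textbf{Step 1: twisting.} Tensoring by a real or quaternionic line bundle $A$ identifies $\R\N_L$ with the fibre above $L\otimes A^r$ in $\R\N(r,d+r\deg A)$. If $L$ is quaternionic, then $\R X=\emptyset$ by Lemma~\ref{signs}(2), so $r$ is odd and the choice $A=L$ makes the determinant real. After a further twist by a large power of $\OO_X(x+\sigma(x))$, we may thus assume that $L$ is a line bundle on $X_\R$ and that $d>r(2g-1)$.

Every $E\in\R\N_L$ is then real, by Lemma~\ref{signs}(1). Moreover, every $E\in\N$ is globally generated, since stability gives $H^1(X,E(-x))^*=\Hom(E,K(x))=0$ for all $x\in X$.

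\smallskip

\textbf{Step 2: extensions.} The vector space $V=\Ext^1(L,\OO_X^{\oplus(r-1)})$ parameterizes an algebraic family of bundles of determinant $L$,
\[
0\longrightarrow\OO_X^{\oplus(r-1)}\longrightarrow E_v\longrightarrow L\longrightarrow0\qquad(v\in V).
\]
It has a real structure, for which $\R V$ is the space of such extensions on $X_\R$. We claim that every $E\in\N$ of determinant $L$ is isomorphic to some $E_v$, and that we can take $v\in\R V$ if $E\in\R\N_L$.

The $r\times(r-1)$ matrices of rank less than $r-1$ have codimension $2$. As $E$ is globally generated and $\dim X=1$, the $(r-1)$-tuples of sections that are linearly dependent at some point of $X$ lie in a proper algebraic subset of $H^0(X,E)^{r-1}$. Any tuple outside this subset spans a trivial subbundle, with quotient $Q\simeq\det E\simeq L$. If $E$ is real, we choose the tuple to be real, and we take for the isomorphism $Q\simeq L$ a non-zero real vector of the line $\Hom(Q,L)$. This proves the claim.

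In particular, the Zariski-open set of those $v\in V$ for which $E_v$ is stable is non-empty. It therefore meets $\R V$, and $\R\N_L\neq\emptyset$.

\smallskip

\textbf{Step 3: lines.} Write two given points of $\R\N_L$ as $E_{v_0}$ and $E_{v_1}$, with $v_0,v_1\in\R V$. By (F1), the formula
\[
f(t)=E_{(1-t)v_0+tv_1}
\]
defines a morphism $f:\C\setminus F\to\N$, where $F$ is a finite set containing neither $0$ nor $1$. Since $\N$ is projective, $f$ extends to a morphism $\C\to\N$. The closed set $\R\N_L$ contains $f(\R\setminus F)$, hence all of $f(\R)$. So $f|_{[0,1]}$ is a path in $\R\N_L$ between the two points.
\end{proof}

\subsection{Connected components}\label{components}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Case 1.} Suppose that $r$ is even and $\R X=\emptyset$. By Lemma~\ref{signs}(1), the determinant of a point of $\R\M$ would be a real line bundle of odd degree, which Lemma~\ref{signs}(2) forbids.

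\smallskip

\textbf{Case 2.} Suppose that $r$ is odd or $\R X\neq\emptyset$, and let $s$ be a connected component of $\R\Pic_d(X)$. We show in turn that the three spaces
\[
c^{-1}(s)\cap\N\ \subset\ c^{-1}(s)\cap\U\ \subset\ c^{-1}(s)
\]
are connected.

The first is compact and, by Proposition~\ref{lines}, the determinant maps it onto $s$ with connected fibres. A partition of it into two non-empty closed sets would thus project to such a partition of $s$. Hence it is non-empty and connected.

If $(E,\phi)$ lies in the second space, then so does $(E,t\phi)$ for all $t\in[0,1]$, because $E$ is stable. This path joins $(E,\phi)$ to the first space, so the second is connected.

Finally, $c^{-1}(s)$ is open in $\R\M$, so the second space is dense in it by Proposition~\ref{density}. Therefore $c^{-1}(s)$ is connected.
\end{proof}

To make the result explicit, we recall the description of $\R\Pic_d(X)$ given by Gross and Harris \cite{GH}. If $\R X$ consists of $n>0$ circles, then $L\mapsto w_1(\R L)$ identifies $\pi_0(\R\Pic_d(X))$ with the set of $w\in(\Z/2\Z)^n$ such that $\sum_i w_i\equiv d \pmod 2$. If $\R X=\emptyset$, there is one component of real line bundles when $d$ is even, one component of quaternionic line bundles when $d\equiv g-1\pmod 2$, and no other component.

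\begin{corollary}\label{count}
Assume that $\gcd(r,d)=1$.
\begin{enumerate}
\item If $\R X$ consists of $n>0$ circles, then $\R\MD(r,d)$ has $2^{n-1}$ connected components. They consist of real Higgs bundles and are distinguished by the class $w_1(\R E)$.
\item If $\R X=\emptyset$ and $r$ is odd, then $\R\MD(r,d)$ has one component of real Higgs bundles when $d$ is even, one component of quaternionic Higgs bundles when $d\equiv g-1\pmod 2$, and no other component.
\item If $\R X=\emptyset$ and $r$ is even, then $\R\MD(r,d)$ is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with the description above, with Lemma~\ref{signs}, and with the identity $w_1(\R E)=w_1(\R\det E)$ for a real bundle $E$.
\end{proof}

\begin{thebibliography}{BGH}

\bibitem[At]{At} M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

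\bibitem[BNR]{BNR} A.~Beauville, M.~S. Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem[BGH]{BGH} I.~Biswas, O.~Garc\'ia-Prada and J.~Hurtubise, \emph{Higgs bundles, branes and Langlands duality}, arXiv:1707.00392.

\bibitem[BHH]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

\bibitem[BR]{BR} I.~Biswas and S.~Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. (2) \textbf{49} (1994), 219--231.

\bibitem[CH]{CH} S.~Chakraborty and S.~Holme Choudhury, \emph{$\mathbb{A}^1$-connectedness of moduli stack of semi-stable and parabolic semi-stable vector bundles over a curve}, arXiv:2512.14464.

\bibitem[DP]{DP} R.~Donagi and T.~Pantev, \emph{Langlands duality for Hitchin systems}, Invent. Math. \textbf{189} (2012), 653--735.

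\bibitem[Fa]{Fa} G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[GH]{GH} B.~H. Gross and J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 157--182.

\bibitem[Ho]{Ho} N.~Hoffmann, \emph{Rationality and Poincar\'e families for vector bundles with extra structure on a curve}, arXiv:math/0511656.

\bibitem[HY]{HY} A.~Hogadi and S.~Yadav, \emph{$\mathbb{A}^1$-connectedness of moduli of vector bundles on a curve}, arXiv:2110.05799.

\bibitem[KS]{KS} A.~King and A.~Schofield, \emph{Rationality of moduli of vector bundles on curves}, Indag. Math. (N.S.) \textbf{10} (1999), 519--535.

\bibitem[LP]{LP} J.~Le Potier, \emph{Lectures on vector bundles}, Cambridge University Press, 1997.

\bibitem[MS]{MS} S.~Majumder and R.~Sebastian, \emph{Rationality of moduli spaces of stable bundles on curves over $\R$}, arXiv:1811.11956.

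\bibitem[Ni]{Ni} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. (3) \textbf{62} (1991), 275--300.

\bibitem[Sch]{Sch} F.~Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. \textbf{10} (2012), 503--534.

\bibitem[SS1]{SS1} F.~Schaffhauser and T.~Scognamiglio, \emph{Real Bialynicki-Birula flows in moduli spaces of Higgs bundles}, arXiv:2507.18613.

\bibitem[SS2]{SS2} F.~Schaffhauser and T.~Scognamiglio, \emph{Connected components of real loci in moduli spaces of vector and Higgs bundles over a Klein surface}, arXiv:2607.20161.

\bibitem[Si]{Si} C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{80} (1994), 5--79.

\end{thebibliography}

\end{document}
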